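\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Flat coordinates on expansive attractors]{Flat coordinates on expansive surface attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Barge--Martensen classification of transitive expansive attractors on surfaces, by counting intersections of stable and unstable segments. The statement needs one correction: the pseudo-Anosov surface may have to be pinched at finitely many points. Our construction gives an unpinched surface whenever one exists.
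\end{abstract}

\maketitle

\section{Introduction}

Smale's derived from Anosov attractor \cite{Sm} lies in the torus as a Cantor set of parallel lines, and closing the gaps between the lines recovers the automorphism from which it was made. Hyperbolic one-dimensional attractors on other surfaces, whose intrinsic theory is due to Williams \cite{Wi}, close up in the same way to pseudo-Anosov maps (see \cite{BL}). F.~and J.~Rodriguez Hertz \cite{RR} found that expansiveness alone makes a surface attractor locally a product away from finitely many points, and conjectured that the transitive ones all come from pseudo-Anosov maps. The classification is due to Barge and Martensen \cite{BM}. They study the complementary domains by prime ends, rebuild the surface around the attractor, collapse a decomposition by Moore's theorem, lift to a branched double cover, show that the lifted map is expansive, and apply the theorem of Hiraide \cite{Hi} and Lewowicz \cite{Le}. We know of no other proof.

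We start from the same local theorem of \cite{RR} and need none of these steps. One counting formula assigns lengths to stable and unstable segments. Used as coordinates, the lengths close the gaps and make the map linear.

Read literally, the theorem of \cite{BM} is false. (We refer throughout to the arXiv version.) Example~\ref{example} is a connected transitive expansive attractor that closes up to two tori joined at a point, and is derived from no pseudo-Anosov map of a surface. We prove the classification for all transitive expansive attractors with such pinch points allowed. We also show that they appear only when they are unavoidable, so the original statement is recovered for every attractor for which it is true.

Several of the ideas are old. The lengths are versions of the measures of Margulis \cite{Ma} and Ruelle--Sullivan \cite{RS}; for their relation to intersection counts see \cite{KP}. Passing from a product structure to measured foliations is the plan of \cite{Hi} for expansive maps of a whole surface, and of Bonatti and Jeandenans in \cite{BL} for hyperbolic sets, in both cases with Markov partitions. Lemma~\ref{limit} is a form of Krein's theorem on positive eigenfunctionals \cite{KR}, and Section~\ref{free} adapts the argument for boundary periodic points that goes back to \cite{NP}.

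\section{Definitions, the main theorem, and a pinched example}

Surfaces are compact, and need not be connected or orientable.

\begin{definition}
A homeomorphism $g$ of a closed surface $S$ is \emph{pseudo-Anosov} if it preserves two transverse measured foliations, multiplying length along the unstable one by some $\lambda>1$ and along the stable one by $1/\lambda$. The foliations may have finitely many common $k$-pronged singularities. As in \cite{BM}, Anosov maps and the value $k=1$ are allowed.

Suppose that identifications respecting $g$ are made among finitely many periodic points (possibly none). The induced map $\bar g$ of the quotient $\bar S$ is called \emph{pinched pseudo-Anosov}. An \emph{unstable branch} is an unstable half-leaf starting at a periodic point, or its image in $\bar S$.
\end{definition}

\begin{definition}
Let $f$ be a homeomorphism of a surface $M$. A compact invariant set $A$ is an \emph{expansive attractor} if, for some $\alpha>0$, we have $\bigcap_{n\ge0}f^n(B_\alpha(A))=A$, and any two distinct points of $A$ are more than $\alpha$ apart at some time $n\in\mathbb Z$. It is \emph{transitive} if it has a dense orbit.
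\end{definition}

\begin{definition}
The attractor $A$ is \emph{derived from} $\bar g$ if there are a continuous surjection $\pi:A\to\bar S$ with $\pi f=\bar g\pi$, and a finite family of unstable branches, such that:
\begin{enumerate}
\item a point on none of these branches has one preimage;
\item a point on one of them, other than its initial point, has exactly two;
\item the diameter of the preimage tends to zero as the point runs out along the branch.
\end{enumerate}
\end{definition}

With no pinching, this is the meaning of \emph{derived from pseudo-Anosov} in \cite{BM}. Our family of branches will be empty only when $A$ is a union of components of $M$, a case also admitted there.

\begin{theorem}\label{main}
Let $A$ be a transitive expansive attractor of a homeomorphism of a compact surface, other than a periodic orbit.
\begin{enumerate}
\item[(a)] $A$ is derived from a pinched pseudo-Anosov map $\bar g:\bar S\to\bar S$.
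\item[(b)] There is no pinching if no point of $A$ has two empty sectors (in the sense of Section~\ref{charts}).
\item[(c)] There is no pinching if $A$ is derived from any pseudo-Anosov map of a surface.
\end{enumerate}
\end{theorem}

\begin{example}\label{example}
Let $f_0$ be Smale's map of the torus, made from an automorphism with positive eigenvalues. Its attractor $A_0$ is connected, expansive and mixing. An invariant arc $\sigma$ joins the source to a fixed point $p\in A_0$, and meets $A_0$ only at $p$. Slit two copies of the torus along $\sigma$ and reglue them crosswise. This gives a double cover $M$ of the torus, branched at the ends of $\sigma$. Let $f$ be the lift of $f_0$ that exchanges the copies.

The preimage $A$ of $A_0$ is an attractor. It consists of two copies $A_1,A_2$ of $A_0$ meeting only at $p$, so it is connected, and it is transitive because $f_0^2|_{A_0}$ is. It is also expansive. Indeed, two orbits that stay close have the same projection, and an orbit of $A_0$ other than $p$ reaches a definite distance from $p$, where its two lifts are a definite distance apart.

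Suppose $A$ were derived, by a map $\pi$, from a pseudo-Anosov map $g$ of a surface $S$. Then $S$ is connected, so $g^2$ has a dense orbit \cite{FLP}. The closed $g^2$-invariant sets $\pi(A_1)$ and $\pi(A_2)$ cover $S$ and are exchanged by $g$, so both equal $S$. Every point except $\pi(p)$ then has at least two preimages, contrary to (1).
\end{example}

In \cite{BM} a point such as $p$ is first split in two (Lemma~5.3 there), and the last paragraph of the proof asserts that the pieces lie in one element of the decomposition. In this example they end up in different tori.

The proof of Theorem~\ref{main} goes as follows. We construct lengths in Section~\ref{lengths}. In Section~\ref{free} we show that the one-sided leaves of $A$ form finitely many pairs of rays. In Section~\ref{quotient} we glue each pair by arc length, and the lengths become flat coordinates. This proves (a) and (b). Part (c) plays no role in the construction and is left to the appendix.

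\section{Product charts and segments}\label{charts}

Let $A$ be as in Theorem~\ref{main}. We may assume that $M$ is closed: cap the boundary circles with disks, and extend $f$ so that it pushes each disk radially toward its rim.

Call a set $E\subset A$ \emph{$\eta$-stable} if $\diam f^nE\le\eta$ for all $n\ge0$, and \emph{$\eta$-unstable} if this holds for all $n\le0$. A set that is both $\alpha$-stable and $\alpha$-unstable has at most one point. Compactness then gives the following standard fact, and its counterpart for $f^{-1}$.
\begin{enumerate}
\item[(U)] As $n\to\infty$, $\diam f^nE\to0$ uniformly over $\alpha$-stable sets $E$. Hence, given $\eta>0$, every $\alpha$-stable set of small enough diameter is $\eta$-stable.
\end{enumerate}

Let $Q_k$ be the disk made of $k$ cyclically ordered \emph{sectors} $[-1,1]\times[0,1]$, with the point $(t,0)$ of each glued to the point $(-t,0)$ of the next, for $0\le t\le1$. The side $[-1,1]\times\{0\}$ is the \emph{base} of a sector. The horizontal and vertical lines of the sectors fit together into \emph{leaves}. The two leaves through the center are $k$-ods, and the others are arcs. For $k\ge2$, a horizontal and a vertical leaf meet at most once. The following theorem is the one substantial result that we assume.

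\begin{theorem}[\cite{RR}]\label{local}
Each $x\in A$ has a neighborhood $D$ in $M$, identified with some $Q_k$, $k\ge2$, and centered at $x$, such that $A\cap D$ is a union of horizontal leaves, each of them $\alpha/3$-unstable, and each vertical leaf meets $A$ in an $\alpha/3$-stable set.
\end{theorem}

\begin{remark}
This is the input of \cite[\S3]{BM} as well. Transitivity excludes the other exceptional points of \cite{RR}, sinks and \'epines, which would attract or repel within $A$. The unstable arcs are straightened in $M$ by \cite{TW}. As for the verticals, \cite{RR} gives through each point a stable continuum of definite size that separates the unstable prongs there. It crosses each nearby horizontal of the sector, exactly once by expansiveness, and hence at a point that varies continuously. The resulting horizontal change of coordinates extends by linear interpolation across the strips between the leaves of $A$. For $A=M$, the theorem is the local part of \cite{Hi,Le}.
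\end{remark}

Such a $D$ is a \emph{chart}. The point $x$ is \emph{regular} if $k=2$ and \emph{singular} otherwise.

\begin{lemma}\label{basic}
\textup{(a)} In a chart, an $\alpha/3$-stable set lies in one vertical leaf, and an $\alpha/3$-unstable set lies in one horizontal leaf.

\textup{(b)} If $L$ is either of the central leaves of a chart, then the only closed invariant subset of $A$ containing $A\cap L$ is $A$.
\end{lemma}

\begin{proof}
(a) Slide two points of the stable set vertically to the central horizontal leaf. The resulting pair is both $\alpha$-stable and $\alpha$-unstable, so it is a single point. The other case is symmetric.

(b) Since $A$ is transitive and has no isolated points, some point in the chart has dense forward and backward orbits. By (U), it is forward or backward asymptotic to a point of $A\cap L$.
\end{proof}

By (a), $k$ is the number of prongs of the local unstable set of $x$. So the set $\Sigma$ of singular points is invariant, and by compactness it is finite.

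Fix a finite family $\mathcal D$ of charts and a number $0<\rho<\alpha/3$ such that each ball $B_{2\rho}(x)$, $x\in A$, lies in a member of $\mathcal D$. The next lemma says that $f$ respects the order of the points of $A$ along verticals.

\begin{lemma}\label{order}
There is $\epsilon\in(0,\rho/12)$ with the following property. For an $\epsilon$-stable pair $\{x,y\}$, let $[x,y]$ be the set of points of $A$ on the vertical arc from $x$ to $y$ in a chart $D\in\mathcal D$ containing $B_\rho(x)$. Then $[x,y]$ does not depend on $D$, and $f[x,y]=[fx,fy]$.
\end{lemma}

\begin{proof}
Let $\gamma$ be that arc, and let $\gamma'$ be the vertical arc from $fx$ to $fy$ in a chart $D'\in\mathcal D$ containing $B_\rho(fx)$. By uniform continuity, if $\epsilon$ is small then $f\gamma\subset D'$, $f^{-1}\gamma'\subset D$ and $\diam f^{-1}\gamma'\le\alpha/3$. Both $f\gamma$ and $f^{-1}\gamma'$ then meet $A$ in $\alpha/3$-stable sets.

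Let $z\in A$ be an inner point of $\gamma'$. Its horizontal leaf lies in $A$ and separates $fx$ from $fy$ in $D'$, so $f\gamma$ meets that leaf. By Lemma~\ref{basic}(a), it can do so only at $z$. Thus $A\cap\gamma'\subset f(A\cap\gamma)$, and the same argument for $f^{-1}\gamma'$ gives equality. Since $D$ and $D'$ were chosen independently, both claims follow.
\end{proof}

A \emph{stable segment} is an $\epsilon$-stable set of the form $[x,y]$. It is a \emph{gap} if it has exactly two points. An \emph{unstable segment} is an $\epsilon$-unstable arc or point. The map $f$ takes stable segments to stable segments and gaps to gaps, and so does $f^{-1}$ as long as the image has diameter at most $\epsilon$. Unstable segments behave symmetrically. Two segments of the same kind that meet lie in one leaf of a chart, so:
\begin{enumerate}
\item[($*$)] If a segment $E$ meets a segment $E'$ of the same kind and is not contained in it, then $E$ contains an endpoint of $E'$ or a singular point.
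\end{enumerate}

Cutting down a member of $\mathcal D$ containing $B_{2\rho}(x)$ along leaves gives arbitrarily small charts centered at $x$. We call such a chart \emph{small} if it lies in $B_\rho(x)$, its leaves meet $A$ in $\epsilon$-stable and $\epsilon$-unstable sets, and each sector is either \emph{empty} (it meets $A$ only in its base) or \emph{full} (its base is a limit of other leaves of $A$ in the sector). A \emph{box} is the part of $A$ in a coordinate rectangle of a sector of a small chart. It is a product, and its horizontals and verticals are segments.

Fix finitely many small charts whose interiors cover $A$, the \emph{covering charts}. Let $R_1,\dots,R_m$ be the boxes cut from $A$ by their sectors. Let $J_i$ be the base of $R_i$ and $K_i$ one of its verticals.

\section{Lengths}\label{lengths}

For an unstable segment $J$, a stable segment $K$ and $n\ge0$, put
\[
\nu_n(J)=\sum_i\#(f^nJ\cap K_i),\qquad \nu_n(K)=\sum_i\#(J_i\cap f^{-n}K).
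\]
These numbers are finite, because $f^nJ$ and $f^nJ_i$ are finite unions of unstable segments, each meeting a stable segment at most once. Put
\[
a_n=1+\sum_i\nu_n(J_i)=1+\sum_i\nu_n(K_i),\qquad \lambda=\limsup_{n\to\infty}a_n^{1/n}.
\]

\begin{lemma}\label{count}
\textup{(a)} If $E,E'$ are two horizontals, or two verticals, of a box, then $\nu_n(E)-\nu_n(E')$ is bounded.

\textup{(b)} If a segment $E$ lies in a covering chart, then $\nu_n(E)\le a_n+O(1)$. For every segment $\nu_n(E)=O(a_n)$, and $a_{n+1}=O(a_n)$.

\textup{(c)} $1<\lambda<\infty$.
\end{lemma}

\begin{proof}
(a) Let $E,E'$ be horizontals. The images under $f^n$ of the verticals of the box are disjoint stable segments, each meeting $f^nE$ and $f^nE'$ once. By ($*$), all but at most $2+\#\Sigma$ of them lie in $K_i$ or miss it. So the numbers of points of $K_i$ on $f^nE$ and on $f^nE'$ differ by at most $2+\#\Sigma$. For verticals, apply $f^{-n}$ to the horizontals of the box and compare with $J_i$.

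(b) A segment in a covering chart lies in one leaf, which meets each sector in at most one horizontal or vertical. So the first bound follows from (a). Every segment, and every arc $fJ_i$, is a finite union of such segments, which gives the other two.

(c) By (b), $\lambda<\infty$. Consider subarcs of the arcs $f^nJ_1$, and call one \emph{long} if its diameter is at least $\rho/3$. A subarc of diameter at most $\rho$ lies in a horizontal leaf of a chart, so by (U) there is a fixed $n_1$ such that its image under $f^{-n_1}$ is not long. Hence the image of a long arc under $f^{n_1}$ has diameter greater than $\rho$, and contains two disjoint long arcs. By expansiveness some $f^{n_0}J_1$ is long. Therefore $f^{n_0+jn_1}J_1$ contains $2^j$ disjoint long arcs, all but at most $\#\Sigma$ of them without singular points.

Such an arc has a point at distance at least $\rho/12>\epsilon$ from both its ends. It therefore contains the whole horizontal of some $R_i$ through that point, and so meets $K_i$. Thus $a_{n_0+jn_1}\ge2^j-\#\Sigma$.
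\end{proof}

We would like to define the length of $E$ as $\lim\nu_n(E)/a_n$. A generalized limit does as well, and spares us a proof of convergence.

\begin{lemma}\label{limit}
On the space of real sequences $x_n=O(a_n)$ there is a positive linear functional $\Lambda$ with $\Lambda(a_n)=1$ and $\Lambda(x_{n+1})=\lambda\Lambda(x_n)$. It vanishes on bounded sequences.
\end{lemma}

\begin{proof}
Given $0<\theta<1$, choose $t$ with $\lambda<t<\lambda/(1-\theta)$, and put $T_j(x)=\sum_{n\ge0}t^{-n}x_{j+n}$. Then
\[
T_{j+1}(x)=t\,(T_j(x)-x_j).
\]
If $a_j\ge\theta T_j(a)$ for all $j$, this gives $a_j\le T_j(a)\le(t(1-\theta))^jT_0(a)$, contrary to the definition of $\lambda$. So we may choose $j$ with $a_j<\theta T_j(a)$. Let $\Lambda(x)$ be the limit of the bounded quantity $T_j(x)/T_j(a)$ along a fixed ultrafilter as $\theta\to0$. Since $t\to\lambda$ and $x_j/T_j(a)\to0$, the displayed identity gives the shift rule. As $\lambda\neq1$, that rule makes $\Lambda$ vanish on constants, and by positivity on all bounded sequences.
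\end{proof}

Define the \emph{length} of a segment $E$ to be $|E|=\Lambda(\nu_n(E))$.

\begin{prop}\label{length}
\begin{enumerate}
\item Length is additive under subdivision, and vanishes on points and gaps.
\item The horizontals of a box have equal lengths, and so do its verticals.
\item $f$ multiplies unstable lengths by $\lambda$ and stable lengths by $1/\lambda$.
\item $|E|\to0$ uniformly as $\diam E\to0$.
\item Every nonempty open subset of $A$ contains segments of both kinds with positive length.
\end{enumerate}
\end{prop}

\begin{proof}
Items (1) and (2) hold for $\nu_n$ up to bounded errors, which $\Lambda$ ignores. Item (3) follows from $\nu_n(fJ)=\nu_{n+1}(J)$ and $\nu_{n+1}(fK)=\nu_n(K)$. For (4), fix $n$. If $E$ is small enough, then $f^nE$ (for unstable $E$) or $f^{-n}E$ (for stable $E$) is a segment in a covering chart. It has length at most $1$ by Lemma~\ref{count}(b), so $|E|\le\lambda^{-n}$.

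For (5), let $Z$ be the set of points all of whose neighborhoods contain stable segments of positive length. It is closed and invariant. Since $\sum|K_i|=1$, items (1) and (4) give a stable segment of positive length that misses $\Sigma$, and repeated subdivision gives a regular point $z\in Z$. By (2), $Z$ contains the central horizontal leaf of a small chart about $z$. So $Z=A$ by Lemma~\ref{basic}(b). Since $\sum|J_i|=1$, the same argument applies with the two directions exchanged.
\end{proof}

\begin{cor}\label{rect}
\textup{(a)} No horizontal leaf of $A$ is isolated in a chart. In particular, adjacent sectors are never both empty.

\textup{(b)} In a small chart, only points and gaps have length zero.

\textup{(c)} Lengths measured from a corner map a box continuously onto a Euclidean rectangle (possibly degenerate). Two distinct points have the same image exactly when they form a gap.
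\end{cor}

\begin{proof}
Part (a) follows from (5). A segment in a small chart, other than a point or a gap, then contains a horizontal or vertical of a box with nonempty interior in $A$. So (5) and (2) give (b). In (c), the map is continuous by (4) and onto because gaps have length zero, and its fibers are given by (b).
\end{proof}

\section{Free rays}\label{free}

A regular point is \emph{free} if a small chart about it has an empty sector. Equivalently, it is an endpoint of every sufficiently small stable segment containing it, so $f$ preserves freeness. A regular point of a gap is free, and by Corollary~\ref{rect}(a) it lies in no other gap. We call the other point of the gap its \emph{partner}.

The unstable segments in $A\setminus\Sigma$ join up into connected one-manifolds, the \emph{global leaves}. They carry an arc length, which $f$ multiplies by $\lambda$. If one point of a global leaf is free, then all are.

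\begin{prop}\label{rays}
There are a finite invariant set $P\supset\Sigma$ and finitely many rays $b:[0,\infty)\to A$, running at unit speed along global leaves from points $b(0)\in P$, with the following properties.
\begin{enumerate}
\item The sets $b((0,\infty))$ partition the free points outside $P$, and $f$ permutes them.
\item The rays fall into pairs $b\neq b^*$, respected by $f$, such that $\{b(t),b^*(t)\}$ is a gap for all large $t$. Its diameter tends to zero as $t\to\infty$.
\item Every gap has the form $\{b(t),b^*(t)\}$ with $t>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma$ be the union of the lowest and highest horizontals of $R_1,\dots,R_m$. A free point outside $\Gamma$ lies on the edge of a complementary strip between two horizontals of some $R_i$. So it has a regular partner, and as the point moves along its leaf, the partner moves at the same speed.

Let $x$ be free. If infinitely many of the points $f^{-n}x$ lay in gaps, then $x$ would lie in a gap all of whose backward images are gaps, contradicting expansiveness. Hence $f^{-n}x\in\Gamma$ for all large $n$. Only finitely many global leaves meet $\Gamma$, so the leaf of $x$ is periodic and is one of them.

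Thus there are finitely many free leaves, and some power $f^\ell$ preserves each of them with its orientation. As $f^\ell$ is a similarity of ratio $\lambda^\ell>1$, each is either a line with one fixed point or an open half-line. The finite end of a half-line converges to a singular point, since a leaf passing close to a point $y\in A$ can be continued for a definite length unless $y$ is singular and the leaf runs into it. Let $P$ consist of $\Sigma$ and the fixed points just found. Cutting the free leaves at $P$ gives the rays, and proves (1). Note that $f^\ell b(t)=b(\lambda^\ell t)$.

The set $\Gamma$ is a finite union of arcs of finite length, so $b(t)\notin\Gamma$ for large $t$. The partner of $b(t)$ then travels at unit speed along a free leaf. So for large $t$ it equals $b^*(t+c)$, for some ray $b^*$ and some constant $c$. Applying $f^\ell$ gives $\lambda^\ell c=c$, so $c=0$. It follows that $b^*\ne b$, that $b^{**}=b$, and that $f$ respects the pairing. The diameters tend to zero by (U). This proves (2).

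The two points of a gap are forward asymptotic, so they are not both in $P$. One of them is therefore some $b(t)$ with $t>0$. Applying a high power of $f^\ell$ shows that the other is $b^*(t)$.
\end{proof}

\section{The flat quotient and proof of the classification theorem}\label{quotient}

Let $\pi:A\to\bar S$ be the quotient by the equivalence relation generated by
\[
b(t)\sim b^*(t),\qquad t\ge0.
\]
Its classes are single points, pairs $\{b(t),b^*(t)\}$ with $t>0$, and subsets of $P$. The map $f$ induces a homeomorphism $\bar g$ of $\bar S$.

\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
Fix $z\in\bar S$. Take disjoint small charts about the finitely many points of $\pi^{-1}(z)$, containing no points of $P$ except perhaps their centers. In each full sector, let $u$ be signed length along the base from the center, and let $s$ be length along the verticals from the base. For small $r>0$, let $H$ be the part of $A$ in that sector where $|u|<r$ and $s<r$. By Corollary~\ref{rect}, the union $W$ of these sets $H$ is an open neighborhood of $\pi^{-1}(z)$ in $A$, and $(u,s)$ maps each $H$ onto the half-square $(-r,r)\times[0,r)$. We now list the identifications that $\pi$ makes in $W$.

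Where $s>0$, every free point of $H$ lies in a gap of $H$. By Corollary~\ref{rect}(c) and Proposition~\ref{rays}(3), the equivalence classes there are exactly the fibers of $(u,s)$.

Since the sector is full, $s=0$ only on the base. The base of $H$ consists of two \emph{half-edges} of length $r$ issuing from the center. A half-edge that is not free is shared with the adjacent full sector, and its points other than the center are equivalent to no others. A free half-edge is a piece of a ray $b$. It is identified with the corresponding piece of $b^*$, which is another free half-edge at a point of $\pi^{-1}(z)$, and belongs to exactly one of the sets $H$.

So $W$ is a union of classes, and $\pi(W)$ consists of finitely many half-squares with their centers identified and their half-edges glued isometrically in pairs. This description is a homeomorphism, because $\pi|_W$ and the proper map given by the coordinates are quotient maps with the same fibers. The half-squares fall into cycles, and a cycle of $k$ of them is an open copy of $Q_k$. Thus $z$ has a neighborhood that is a finite union of standard pronged disks, joined at their centers. As $W$ can be taken arbitrarily close to $\pi^{-1}(z)$, the compact space $\bar S$ is Hausdorff.

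If $z\notin\pi(P)$, then $\pi^{-1}(z)$ is one point with two full sectors, or two points with one full sector each. In both cases the two half-squares form a square, with coordinates $(u,s)$ after changing signs on one half. These coordinates measure the lengths of segments. So by Proposition~\ref{length}, changes of coordinates and the map $\bar g$ have, respectively, the local forms
\[
(u,s)\mapsto(\pm u+u_0,\ \pm s+s_0),\qquad
(u,s)\mapsto(\pm\lambda u+u_0,\ \pm\lambda^{-1}s+s_0).
\]

Separate the disks that are joined at each point of $\pi(P)$. The result is a closed surface $S$, the end compactification of $\bar S\setminus\pi(P)$, so $\bar g$ lifts to a homeomorphism $g$ of $S$. The horizontal and vertical lines, with transverse measures $|ds|$ and $|du|$, make $g$ pseudo-Anosov. (A $1$-prong is simply a cycle of one half-square.) Hence $\bar g$ is pinched pseudo-Anosov.

Each curve $\pi\circ b=\pi\circ b^*$ is an unstable branch at a periodic point. By construction $\pi$ is one-to-one off these branches, and exactly two-to-one over them away from their initial points. The diameters of the fibers tend to zero by Proposition~\ref{rays}(2). This proves (a).

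Suppose finally that no point has two empty sectors. The full sectors at any one point are then consecutive, so they belong to one cycle. The sectors at $b(0)$ and $b^*(0)$ belong to the same cycle, since they include the two that are glued along $b$ and $b^*$. These relations generate the classes in $P$, so there is only one cycle at each $z$, and $\bar S=S$. This proves (b).
\end{proof}

\section{Appendix: the pinching cannot be avoided}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Suppose $A$ is derived, by a map $\pi'$, from a pseudo-Anosov map $g'$ of a surface $S'$. Let $P'$ be the union of the orbits of the initial points of the distinguished branches, and let $Z=\pi'^{-1}(P')$. We show that, outside a finite set, $\pi'$ and $\pi$ make the same identifications.

\emph{Step 1. If $Y$ is a union of compact initial arcs of the unstable branches at $P'$, then only finitely many horizontals of the $R_i$ meet $\pi'^{-1}(Y)$.}
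By Lemma~\ref{basic}(b), $Z$ contains no unstable arc, and all other fibers are finite. So $\pi'$ collapses no horizontal, and by compactness the images of the horizontals have diameters bounded below. If a horizontal $J$ meets $\pi'^{-1}(Y)$, then by (U) the sets $g'^{-n}\pi'(J)$ approach $P'$, uniformly in $J$. Hence $\pi'(J)$ lies in a larger set $Y'$ of the same kind, independent of $J$. There is a finite subset of $Y'\setminus P'$ that meets all these continua $\pi'(J)$, and its preimage is finite. This proves the claim.

In particular, $Z=f^{-n}Z$ is covered by a fixed number of arbitrarily small sets, so $Z$ is finite.

\emph{Step 2. Each nontrivial fiber of $\pi'$ outside $Z$ is a pair $\{b(t),b^*(t)\}$, where $\pi'b=\pi'b^*$.}
Let $F(\tau)$ be the fiber at arc length $\tau$ along a distinguished branch. The map $g'$ permutes these branches and moves points outward, so $F(\tau)$ is an $\epsilon$-stable pair for large $\tau$. While $\tau$ stays in a compact interval, its two points lie in finitely many horizontals, by Step~1. They cannot approach each other, since they would then lie in one horizontal leaf of a chart. So they move continuously, along unstable leaves.

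By Proposition~\ref{length}(2), the length of the stable segment between them is locally constant in $\tau$. It tends to zero, so it is zero, and $F(\tau)$ is a gap for large $\tau$. By Proposition~\ref{rays}(3) and continuity, these gaps run along one pair $b,b^*$. They are carried forward by a power of $f$, so they fill a tail of that pair. Pulling back by $f$ gives the claim.

\emph{Step 3. $\pi'b=\pi'b^*$ for every ray $b$.}
Otherwise, the rays for which this fails are dense in $A$, by Lemma~\ref{basic}(b). Call their gaps \emph{unglued}. Choose $t_0$ so that $\{b(t),b^*(t)\}$ is a gap for all $b$ and all $t\ge t_0$. Take a point $x\notin Z\cup P$ on none of the rays, and a small chart about $x$ that misses $Z\cup P$ and all the arcs $b([0,t_0])$. By Step~2, $x$ is a whole fiber of $\pi'$, so some disk $\Delta$ about $\pi'(x)$ has its preimage in the chart. Also, two points of the chart with the same image form a gap.

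If the preimage of $\Delta$ met two horizontal leaves with a third leaf of $A$ between them, a strip of unglued gaps would separate the two. The images of the two sides of that strip would disconnect $\Delta$. So $\Delta$ lies in the image of at most two horizontal leaves, on each of which $\pi'$ is injective. This is impossible, since two arcs cannot cover a disk.

By Steps 2 and 3, $\pi'$ induces a continuous map $\bar S\to S'$ whose nontrivial fibers lie in the finite set $\pi(Z)$. This map is locally injective. By invariance of domain, two disks joined at their centers do not embed in a surface. So $\bar S$ has no pinch point.
\end{proof}

\end{document}
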